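\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\EZ}{EZ}

\title{A Proof of Smith's Formula for the M\"obius Function of the Permutation Poset Based on Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smith expressed the M\"obius function of an arbitrary interval of the permutation pattern poset as a signed count of normal embeddings plus an explicit correction term. We prove this formula, in full generality, by changing the order of summation twice. The only general facts needed are the recursion defining the M\"obius function and the vanishing of the alternating sum over the subsets of a nonempty set. The argument also gives another expression for the correction term, with which we confirm the conjecture that closes Smith's paper.
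\end{abstract}

\section{Introduction}
An \emph{occurrence} of a permutation $\sigma$ in a permutation $\pi$ is a subsequence of $\pi$ that is order-isomorphic to $\sigma$. For instance, $243$ is an occurrence of $132$ in $2143$. Writing $\sigma\le\pi$ when an occurrence exists makes the nonempty permutations into the \emph{permutation poset}, with intervals $[\sigma,\pi]=\{\lambda\mid\sigma\le\lambda\le\pi\}$ and $[\sigma,\pi)=[\sigma,\pi]\setminus\{\pi\}$. Its \emph{M\"obius function} $\mu(\sigma,\tau)$ is zero unless $\sigma\le\tau$, and is determined by
\begin{equation}\label{eq:mu}
\sum_{\lambda\in[\sigma,\tau]}\mu(\sigma,\lambda)=
\begin{cases}1,&\text{if }\tau=\sigma,\\0,&\text{otherwise.}\end{cases}
\end{equation}

Bj\"orner \cite{Bjo90} computed the M\"obius function of subword order by counting certain occurrences, called normal embeddings. Formulas of this kind followed for layered permutations \cite{SV06}, separable permutations \cite{BJJS11} and permutations with a fixed number of descents \cite{Smi16}. Smith \cite[Theorem~19]{Smi17} then found one that covers all intervals. It consists of a signed count of normal embeddings and a correction term, whose coefficients $\EZ(\lambda,\pi)$ are alternating sums over sets of embeddings.

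The proof in \cite{Smi17} is topological. It builds a poset of embeddings as a union of products of chains, evaluates its M\"obius function by inclusion-exclusion, and collapses it onto the interval one fibre at a time. The effect of each collapse is found using topological joins and the Crosscut Theorem. Smith's later treatment of general pattern posets \cite{Smi19} keeps the posets of embeddings and the inclusion-exclusion, and replaces the collapsing by Walker's formula for poset fibrations \cite{Wal81}.

The work closest to ours is that of Jel\'inek, Kantor, Kyn\v{c}l and Tancer \cite[Section~2]{JKKT20} and of Brignall, Jel\'inek, Kyn\v{c}l and Marchant \cite[Section~2.3]{BJKM19}. They obtain two term formulas by applying M\"obius inversion to signed counts of embeddings, and the resemblance to Smith's formula is pointed out in \cite{JKKT20}. Their coefficients are sums over single embeddings of the permutations above $\lambda$, whereas Smith's are sums over sets of embeddings of $\lambda$ itself. The last step of our proof is their inversion, written out directly. What we add is Lemma~\ref{lem:heads}, which shows that for Smith's notion of normality the two coefficients agree up to sign. It rests on the observation that only the first position of each adjacency needs to be inspected. The resulting proof uses no auxiliary poset, topology or induction, and quotes no theorem.

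Section~\ref{sec:defn} sets up the notation and Section~\ref{sec:result} contains the whole proof. Section~\ref{sec:app}, which the proof does not need, applies Lemma~\ref{lem:heads} to a conjecture from \cite{Smi17}.

\section{Definitions and Preliminaries}\label{sec:defn}
We recall from \cite{Smi17} the quantities that appear in the formula.

\begin{defn}
Cut $\pi$ between every two neighbouring letters whose values differ by more than $1$. The pieces are the \emph{adjacencies} of $\pi$. The first position of an adjacency is its \emph{head}, and the remaining positions form its \emph{tail}. We write $H$ for the set of heads of $\pi$.
\end{defn}

Since no letter is repeated, an adjacency is increasing or decreasing. It also occupies consecutive positions and consecutive values. Hence \emph{the pattern formed by a subsequence of $\pi$ depends only on how many letters it takes from each adjacency}.

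For a set $D$ of positions, let $\pi-D$ be the pattern that remains when the letters in those positions are deleted. If no letters remain, then $[\sigma,\pi-D]$ is understood to be empty.

\begin{defn}
An \emph{embedding} $\eta$ of $\sigma$ in $\pi$ is a word obtained from $\pi$ by keeping an occurrence of $\sigma$ and replacing all other letters by $0$. Its \emph{zero set} $Z(\eta)$ is the set of positions replaced. The embedding is \emph{normal} if no tail contains a zero, that is, if $Z(\eta)\subseteq H$. An embedding is determined by its zero set, so the number of normal embeddings is
\begin{equation}\label{eq:NE}
\NE(\sigma,\pi)=|\{D\subseteq H\mid \pi-D=\sigma\}|.
\end{equation}
\end{defn}

\begin{defn}
An embedding is \emph{rightmost} if, within each adjacency, its zeros precede its nonzero letters. Let $\widehat{E}^{\sigma,\pi}$ be the set of rightmost embeddings of $\sigma$ in $\pi$. For a nonempty set $S$ of embeddings put $Z(S)=\bigcap_{\eta\in S}Z(\eta)$, and let
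$$\EZ(\sigma,\pi)=\sum_{\substack{\emptyset\ne S\subseteq\widehat{E}^{\sigma,\pi}\\ Z(S)=\emptyset}}(-1)^{|S|}.$$
\end{defn}

In \cite{Smi17} the embeddings are first grouped according to how many letters they use in each adjacency, and $\widehat{E}^{\sigma,\pi}$ collects the rightmost member of each group. This is the same set. Note that $\EZ(\pi,\pi)=-1$, as the only embedding of $\pi$ in itself has no zeros.

\begin{ex}\label{ex:2143}
The adjacencies of $\pi=2143$ are $21$ and $43$, so $H=\{1,3\}$. The embeddings of $21$ are $2100$ and $0043$. Both are rightmost, neither is normal, and they share no zero. Thus $\NE(21,\pi)=0$ and $\EZ(21,\pi)=1$.
\end{ex}

Finally, expanding $(1-1)^{|X|}$ shows that for a finite set $X$,
\begin{equation}\label{eq:alt}
\sum_{A\subseteq X}(-1)^{|A|}=
\begin{cases}1,&\text{if }X=\emptyset,\\0,&\text{otherwise.}\end{cases}
\end{equation}

\section{The Main Result}\label{sec:result}
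We first turn the sum over sets of embeddings into a sum over sets of heads.

\begin{lem}\label{lem:heads}
For all permutations $\lambda$ and $\pi$,
$$\EZ(\lambda,\pi)=-\sum_{\substack{D\subseteq H\\ \lambda\le\pi-D}}(-1)^{|D|}.$$
\end{lem}
\begin{proof}
A rightmost embedding with a zero in some adjacency has a zero at the head of that adjacency. So for nonempty $S\subseteq\widehat{E}^{\lambda,\pi}$, the set $Z(S)$ is empty exactly when $H\cap Z(S)$ is. Put $E_D=\{\eta\in\widehat{E}^{\lambda,\pi}\mid D\subseteq Z(\eta)\}$. By \eqref{eq:alt},
\begin{align*}
\EZ(\lambda,\pi)
&=\sum_{\emptyset\ne S\subseteq\widehat{E}^{\lambda,\pi}}(-1)^{|S|}\sum_{D\subseteq H\cap Z(S)}(-1)^{|D|}\\
&=\sum_{D\subseteq H}(-1)^{|D|}\sum_{\emptyset\ne S\subseteq E_D}(-1)^{|S|}.
\end{align*}
By \eqref{eq:alt} again, the last inner sum is $-1$ if $E_D\ne\emptyset$ and $0$ otherwise.

If $E_D\neq\emptyset$, then clearly $\lambda\le\pi-D$. Conversely, if $\lambda\le\pi-D$, take an embedding of $\lambda$ that is zero on $D$. The rightmost embedding with the same number of zeros in each adjacency is also an embedding of $\lambda$. It is still zero on $D$, because $D$ consists of heads, so it lies in $E_D$.
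\end{proof}

\begin{ex}
Deleting the sets of heads $\emptyset$, $\{1\}$, $\{3\}$ and $\{1,3\}$ from $2143$ leaves $2143$, $132$, $213$ and $12$. The first three contain $21$, so $\EZ(21,2143)=-(1-1-1)=1$, in agreement with Example~\ref{ex:2143}.
\end{ex}

A second change in the order of summation gives the formula.

\begin{thm}[Smith {\cite[Theorem~19]{Smi17}}]\label{thm:main}
For all permutations $\sigma$ and $\pi$,
$$\mu(\sigma,\pi)=(-1)^{|\pi|-|\sigma|}\NE(\sigma,\pi)+\sum_{\lambda\in[\sigma,\pi)}\mu(\sigma,\lambda)\EZ(\lambda,\pi).$$
\end{thm}
\begin{proof}
Assume $\sigma\le\pi$, since otherwise both sides are zero. Using Lemma~\ref{lem:heads}, then \eqref{eq:mu}, then \eqref{eq:NE}, we get
\begin{align*}
-\sum_{\lambda\in[\sigma,\pi]}\mu(\sigma,\lambda)\EZ(\lambda,\pi)
&=\sum_{D\subseteq H}(-1)^{|D|}\sum_{\lambda\in[\sigma,\pi-D]}\mu(\sigma,\lambda)\\
&=\sum_{\substack{D\subseteq H\\ \pi-D=\sigma}}(-1)^{|D|}
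=(-1)^{|\pi|-|\sigma|}\NE(\sigma,\pi).
\end{align*}
As $\EZ(\pi,\pi)=-1$, the term $\lambda=\pi$ contributes $\mu(\sigma,\pi)$ to the left side. Moving the other terms to the right finishes the proof.
\end{proof}

\begin{rem}
The double count in Lemma~\ref{lem:heads} is a classical device. It is the Euler characteristic form of Dowker's theorem \cite{Dow52}, here for the relation ``$\eta$ is zero at the head $h$'', and is closely related to Rota's Crosscut Theorem \cite{Rota64}. Moving a letter off the head of an adjacency is also used in \cite{BJKM19}, in the study of opposing adjacencies.
\end{rem}

\begin{rem}
Grouping the sets $D$ according to $\tau=\pi-D$ turns Lemma~\ref{lem:heads} into
$$\EZ(\lambda,\pi)=-\sum_{\tau\in[\lambda,\pi]}(-1)^{|\pi|-|\tau|}\NE(\tau,\pi).$$
So Smith's formula coincides, term by term, with the inversion formula of \cite{BJKM19,JKKT20} for the function $\tau\mapsto(-1)^{|\pi|-|\tau|}\NE(\tau,\pi)$.
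\end{rem}

\section{Applications}\label{sec:app}
The sum in Lemma~\ref{lem:heads} can be far shorter than the one defining $\EZ$. One slow case reported in \cite{Smi17} is $\sigma=2413$ and $\pi=2\,4\,6\,8\,10\,1\,3\,5\,7\,9$, which has $35$ embeddings, all rightmost. The definition of $\EZ(\sigma,\pi)$ inspects $2^{35}-1$ sets, while the lemma inspects $2^{10}$.

The lemma also suits direct sums. Recall that $\alpha\oplus\beta$ consists of $\alpha$ followed by $\beta$ with its letters raised by $|\alpha|$. A permutation is \emph{indecomposable} if it is not a direct sum of two nonempty permutations, and $\lambda^n$ denotes the direct sum of $n$ copies of $\lambda$. Since $H\ne\emptyset$, Equation~\eqref{eq:alt} lets us restate Lemma~\ref{lem:heads} as
\begin{equation}\label{eq:avoid}
\EZ(\lambda,\pi)=\sum_{\substack{D\subseteq H\\ \lambda\not\le\pi-D}}(-1)^{|D|}.
\end{equation}

\begin{prop}\label{prop:sum}
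Let $\alpha$ and $\lambda$ be indecomposable, with $|\lambda|>1$, and let $1\le m\le n$. Then, with the convention $0^0=1$,
$$\EZ(\alpha\oplus\lambda^m,\alpha\oplus\lambda^n)=\sum_{j=0}^{n-m}(-1)^{n-m-j-1}\binom{n-j-1}{m-1}\EZ(\alpha,\lambda)^j.$$
\end{prop}
\begin{proof}
Let $\pi=\alpha\oplus\lambda^n$. As $\lambda$ does not begin with $1$, no adjacency of $\pi$ meets two summands. A set $D\subseteq H$ therefore amounts to a set $D_0$ of heads of $\alpha$ and sets $D_1,\ldots,D_n$ of heads of $\lambda$, and
$$\pi-D=(\alpha-D_0)\oplus(\lambda-D_1)\oplus\cdots\oplus(\lambda-D_n).$$
Call an index $i\ge1$ \emph{intact} if $D_i=\emptyset$.

In an occurrence of $\alpha\oplus\lambda^m$ in $\pi-D$, each of the $m+1$ indecomposable parts lies within one summand. No copy of $\lambda$ lies in summand $0$, because it must be preceded by $|\alpha|$ letters. So each copy fills an intact summand. Hence $\alpha\oplus\lambda^m\le\pi-D$ if and only if there are at least $m$ intact indices and, writing $j+1$ for the $m$th largest, one of the summands $0,\ldots,j$ contains $\alpha$.

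We fix $j$ and count these sets $D$ with sign $(-1)^{|D|}$. The intact indices above $j+1$ can be chosen in $\binom{n-j-1}{m-1}$ ways. Each of the other $n-m-j$ indices above $j+1$ carries an arbitrary nonempty $D_i$, and so gives a factor $-1$ by \eqref{eq:alt}. The signed count of all tuples $(D_0,\ldots,D_j)$ is $0$. By \eqref{eq:avoid}, those for which no summand contains $\alpha$ have signed count $\EZ(\alpha,\alpha)\EZ(\alpha,\lambda)^j=-\EZ(\alpha,\lambda)^j$. The remaining tuples thus give a factor $\EZ(\alpha,\lambda)^j$. Multiplying these factors, summing over $j$ and applying Lemma~\ref{lem:heads} yields the result.
\end{proof}

The following statement is conjectured at the end of \cite{Smi17}, where it is proved under a stronger hypothesis on $[\alpha,\lambda]$.

\begin{cor}
If $\alpha$ and $\lambda$ are indecomposable and $\EZ(\alpha,\lambda)=0$, then for $1\le m\le n$,
$$\EZ(\alpha\oplus\lambda^m,\alpha\oplus\lambda^n)=\EZ(\lambda^m,\lambda^n).$$
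\end{cor}
\begin{proof}
For indecomposable $\lambda$ with $|\lambda|>1$, Smith \cite[Section~4]{Smi17} showed that $\EZ(\lambda^m,\lambda^n)=(-1)^{n-m-1}\binom{n-1}{m-1}$. This is the term $j=0$ in Proposition~\ref{prop:sum}, and the other terms vanish.

If $\lambda=1$, then $|\alpha|>1$, because $\EZ(1,1)=-1$. So the only occurrence of $\alpha$ in $\alpha\oplus\lambda^n$ is the first summand. No adjacency leaves that summand, since $\alpha$ does not end with its largest letter. The rightmost embeddings on the two sides therefore have the same zero sets, up to a shift by $|\alpha|$.
\end{proof}

\end{document}
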